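\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Hc}{H_{\rm cyl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp existence conditions for Killing graphs\\ with prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the existence of Killing graphs with prescribed mean curvature $H$ and arbitrary boundary data, with no assumption on the ambient curvature. The criterion is valid for all H\"older functions $H$ with modulus of continuity $O(\omega)$ if and only if $\int_0^1(t\,\omega(t))^{-1/2}\,\dd t=\infty$.
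\end{abstract}

{\small\noindent{\bf Keywords:} Killing graphs, prescribed mean curvature, gradient estimates. {\bf MSC 2020:} 53C42, 53A10, 35J93.}

\section{Introduction}

Since the work of Jenkins and Serrin \cite{JS} and Serrin \cite{S}, it has been known that the mean curvature of the boundary governs the Dirichlet problem for Euclidean graphs with prescribed mean curvature $H$. Dajczer, Hinojosa and de Lira \cite{DHL} carried the existence theory over to graphs along the flow of a Killing field in a Riemannian manifold $M^{n+1}$. Their main theorem asserts that, for $H\in C^\alpha$, the problem can be solved for all boundary data provided that
\begin{equation}\label{DHL}
\sup|H|\le\inf\Hc\qquad\text{and}\qquad \Ric_M\ge-n\inf\Hc^2,
\end{equation}
where $\Hc$ is the mean curvature of the cylinder over the boundary. They left open whether a bound of $|H|$ by $\Hc$ is necessary.

The theorem was extended to Riemannian submersions in \cite{DL} and to continuous data in \cite{DLR}. Alvarez \cite{A} obtained existence under the pointwise condition $|H|\le\Hc$ for $H\in C^{1,\alpha}$, possibly increasing along the flow, assuming that $|\nabla H|\le H^2+\Ric_M/n$; see \cite{Sp} and \cite{AS1} for Riemannian products. In products, Alvarez and S\'a Earp \cite{AS2} proved the necessity of the pointwise condition under curvature restrictions. Also in products, Zhou \cite{Z} replaced the Ricci bound by the absence of subdomains whose boundary has the prescribed mean curvature; there $H$ is of class $C^{1,\alpha}$ and may depend on the normal. In Euclidean space, Giaquinta \cite{Gia} and Giusti \cite{G1}, \cite{G2} had identified the exact global obstruction as an isoperimetric one. Pozuelo and Verzellesi \cite{PV} extended this to Heisenberg groups, where they solved the Dirichlet problem for Lipschitz $H$ with $|H|<\Hc$.

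In this paper we characterize solvability for all boundary data in an arbitrary ambient space, and we determine how regular $H$ has to be. The answer to the second question lies strictly between H\"older and Lipschitz continuity, and appears to be new even in $\R^3$.

The framework is as follows. Let $Y$ be a nowhere vanishing Killing field with complete flow $\Psi$ on a smooth Riemannian manifold $M^{n+1}$, $n\ge2$, and let $\Pp$ be a smooth connected hypersurface transversal to $Y$. We do not require the distribution $Y^\perp$ to be integrable. We give $\Pp$ the metric $\sigma$ that measures the component of a vector orthogonal to $Y$. This is the induced metric when $\Pp$ is a leaf of $Y^\perp$, as in \cite{DHL}. Set $\varrho=|Y|$, and denote by
\[
\dd\mu=\varrho\,\dd{\rm vol}_\sigma,\qquad \Per(E)=\int_{\partial^*E}\varrho\,\dd\mathcal H^{n-1}
\]
the weighted volume and perimeter in $\Pp$.

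Throughout, $0<\alpha<1$ and $\Omega\subset\Pp$ is a connected open set with compact closure and nonempty boundary $\Gamma$ of class $C^{2,\alpha}$. The \emph{Killing graph} of a function $u$ and the \emph{Killing cylinder} over $\Gamma$ are
\[
\Sigma=\{\Psi(u(x),x):x\in\bar\Omega\},\qquad K=\{\Psi(s,y):s\in\R,\ y\in\Gamma\},
\]
and $\Hc\colon\Gamma\to\R$ is the mean curvature of $K$ for the inward normal. A \emph{solution with data $\phi$} is a function $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with $u|_\Gamma=\phi$ whose graph has mean curvature $H$ for the unit normal $N$ with $\la N,Y\ra>0$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. A function $H$ has modulus $\omega$ if $|H(x)-H(y)|\le\omega(\dist(x,y))$. We call $\omega$ \emph{admissible} if
\begin{equation}\label{adm}
\int_0^1\frac{\dd t}{\sqrt{t\,\omega(t)}}=\infty .
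\end{equation}
A modulus equal to $t\log^\beta(1/t)$ near $0$, with $\beta\ge0$, is admissible exactly when $\beta\le2$. The modulus $t^\alpha$ is not admissible.

\begin{theorem}\label{main}
Let $H\in C^\alpha(\bar\Omega)$ have an admissible modulus. The following are equivalent.
\begin{itemize}
\item[(a)] For every $\phi\in C^{2,\alpha}(\Gamma)$ there is a solution $u\in C^{2,\alpha}(\bar\Omega)$ with data $\phi$.
\item[(b)] For every $\phi\in C^0(\Gamma)$ there is a solution with data $\phi$.
\item[(c)] The Serrin condition
\begin{equation}\label{serrin}
|H(y)|\le\Hc(y)\quad\text{for all }y\in\Gamma
\end{equation}
holds, and every set $E\subset\Omega$ of positive measure and finite perimeter, including $\Omega$ itself, satisfies the flux condition
\begin{equation}\label{flux}
n\Big|\int_EH\,\dd\mu\Big|<\Per(E).
\end{equation}
\end{itemize}
The solutions are unique.
\end{theorem}

In particular, minimal Killing graphs exist for all data if and only if $\Hc\ge0$. A Ricci bound is just one way to verify (\ref{flux}), and it is enough to impose (\ref{DHL}) along each normal geodesic separately.

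\begin{corollary}\label{cor}
Let $H\in C^\alpha(\bar\Omega)$ have an admissible modulus. Suppose that along every unit speed geodesic $\gamma$ in $\bar\Omega$ that starts at a point $y\in\Gamma$ and minimizes the distance to $\Gamma$ we have
\begin{equation}\label{ray}
|H\circ\gamma|\le\Hc(y)\qquad\text{and}\qquad\Ric_M(\gamma')\ge-n\Hc^2(y),
\end{equation}
where $\gamma'$ is lifted orthogonally to $Y$. Then {\rm(a)} and {\rm(b)} hold.
\end{corollary}

The constant $n$ cannot be increased, even in (\ref{DHL}); see Remark \ref{sharpricci}. Our second theorem shows that (\ref{adm}) cannot be weakened in any ambient space.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus that is not admissible, and let $o\in\Pp$.
\begin{itemize}
\item[(i)] On every sufficiently small geodesic ball $\Omega$ centered at $o$ there are $H\in C^\alpha(\bar\Omega)$, with modulus a multiple of $\omega$, and $\phi\in C^{2,\alpha}(\Gamma)$ such that {\rm(\ref{DHL})} holds over $\bar\Omega$ but there is no solution with data $\phi$.
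\item[(ii)] Let $\Omega\ni o$ be any domain with $\Hc\ge0$ and let $\phi\in C^{2,\alpha}(\Gamma)$. There is $H\in C^\alpha(\bar\Omega)$, with modulus a multiple of $\omega$ and support in an arbitrarily small neighborhood of $o$, such that {\rm(c)} holds but there is no solution with data $\phi$.
\end{itemize}
\end{theorem}

By (i), Theorem 1 of \cite{DHL} does not hold for all $H\in C^\alpha$ as stated there, not even in $\R^{n+1}$. Its proof differentiates $H$. Condition (\ref{adm}) is thus the weakest assumption on the modulus of $H$ under which that theorem is true.

The main analytic ingredient is a gradient estimate that does not differentiate the equation. For $H\in C^1$ see \cite{GT}, \cite{K} and \cite{DLR}.

\begin{theorem}\label{interior}
Let $\Omega'\Subset\Omega$, and let $u\in C^2(\Omega)$ be a bounded function whose Killing graph has mean curvature $H$ with admissible modulus $\omega$. Then $\sup_{\Omega'}|\nabla u|$ is bounded in terms of $\Omega'$, $\Omega$, the ambient metric, $\omega$, $\sup|H|$ and $\osc u$.
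\end{theorem}

Finally, $H$ may vary along the flow. In that case we ask that the mean curvature at $\Psi(u(x),x)$ be $H(x,u(x))$.

\begin{theorem}\label{general}
Let $H\colon\bar\Omega\times\R\to\R$ be nondecreasing in the second variable. Suppose that, for each $m>0$, it belongs to $C^\alpha(\bar\Omega\times[-m,m])$ and the functions $H(\cdot,s)$, $|s|\le m$, have a common admissible modulus. Then solutions are unique, and {\rm(a)} and {\rm(b)} are equivalent to
\begin{itemize}
\item[(c$'$)] $|H(y,s)|\le\Hc(y)$ on $\Gamma\times\R$, and there is $m\ge0$ such that
\[
-n\int_EH(\cdot,m)\,\dd\mu<\Per(E),\qquad n\int_EH(\cdot,-m)\,\dd\mu<\Per(E)
\]
for all $E\subset\Omega$ of positive measure and finite perimeter.
\end{itemize}
\end{theorem}

Several ideas used below come from elsewhere. The use of the flux condition follows \cite{Gia}, \cite{G1} and \cite{G2}, and for Lipschitz $H$ in Euclidean space Theorem \ref{main} is essentially classical. The barriers at the boundary refine those of \cite{S}. For the gradient estimate we double the variables, as in Ishii and Lions \cite{IL}, who also pass from a H\"older to a Lipschitz bound; the method was applied to mean curvature equations in \cite{B} and \cite{AC}. In one dimension, L\'opez-G\'omez and Omari \cite{LO} found that an integral of the type (\ref{adm}) separates regular from singular solutions. The same integral appears in V\'azquez's strong maximum principle \cite{V}. Radial graphs with H\"older mean curvature that are vertical along a sphere were exhibited in \cite[Section 8]{DTW}.

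Section 2 contains the equation and a comparison principle. Height, boundary gradient and interior gradient estimates occupy Sections 3, 4 and 5. The theorems are proved in Section 6, and the Appendix constructs the singular graph behind Theorem \ref{sharp}.

\section{Killing graphs}

After pulling back the metric by $\Psi$, we may assume that $M=\R\times\Pp$ and $Y=\partial_s$, with metric
\[
\sigma+\varrho^2(\dd s+\theta)^2
\]
for a one-form $\theta$ on $\Pp$. The setting of \cite{DHL} is $\theta=0$. Let $Z$ be the vector field dual to $\theta$ and let $f=\varrho^{-2}$. Gradients, Hessians and distances refer to $\sigma$. If $X$ is a vector field on $\Pp$, then its lift $X^*$ orthogonal to $Y$ has divergence
\[
\Div_\varrho X:=\varrho^{-1}\Div(\varrho X)
\]
in $M$, because the volume element of $M$ is $\dd s\,\dd\mu$. We write $\Delta_\varrho=\Div_\varrho\nabla$. Constants are always allowed to depend on $n$, $\Omega$, $\sigma$, $\varrho$ and a $C^1$ bound for $Z$ near $\bar\Omega$.

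\subsection{Killing cylinder}

Let $d=\dist(\cdot,\Gamma)$ on $\bar\Omega$. Fix $\delta_0\in(0,1)$ such that, where $d\le\delta_0$, the function $d$ is $C^2$ and each point $x$ has a unique nearest point $y(x)\in\Gamma$. We also require that the closed $2\delta_0$-neighborhood of $\bar\Omega$ be compact, with injectivity radius greater than $2\delta_0$ at each of its points.

The cylinders over the level sets of $d$ are equidistant from $K$, and their mean curvature is $\ell=-\Delta_\varrho d/n$. Along a normal geodesic $\gamma$, the trace of the Riccati equation for their shape operator $\mathcal A$ gives
\begin{equation}\label{riccati}
n\ell'=|\mathcal A|^2+\Ric_M(\gamma')\ge n\ell^2+\Ric_M(\gamma').
\end{equation}
In particular $\ell'$ is bounded near $\Gamma$, and so
\begin{equation}\label{lapd}
\Delta_\varrho d(x)=-n\Hc(y(x))+O(d(x))\qquad\text{if }d(x)\le\delta_0 .
\end{equation}

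\subsection{The mean curvature equation}

For a function $u$, set
\[
Du=\nabla u+Z,\quad W=\sqrt{f+|Du|^2},\quad X_u=\frac{Du}{W},\quad A=I-X_u\otimes X_u .
\]
The gradient of $s-u$ in $M$ is $fY-(Du)^*$, whence $N=(fY-(Du)^*)/W$. Taking the divergence, we see that the graph has mean curvature $H$ if and only if
\begin{equation}\label{eq}
\Mc[u]:=\Div_\varrho X_u=nH(x,u).
\end{equation}
Since $\nabla f=-2f\nabla\log\varrho$, we have
\begin{equation}\label{expand}
W\Mc[u]=\tr(A\nabla^2u)+\tr(A\nabla Z)+\Big(1+\frac f{W^2}\Big)\la\nabla\log\varrho,Du\ra .
\end{equation}
As $0<A\le I$ and $f|Du|/W^2\le\sqrt f$, it follows that
\begin{equation}\label{short}
W\Mc[u]=\tr(A\nabla^2u)+\la\nabla\log\varrho,Du\ra+O(1),
\end{equation}
where $O(1)$ is bounded independently of $u$. By (\ref{expand}), $\Mc[u]\le\Mc[v]$ at any interior local maximum of $u-v$.

We shall use the \emph{symmetry} that replaces $u$, $Z$, $H(x,s)$ by $-u$, $-Z$, $-H(x,-s)$. It preserves (\ref{eq}), the hypotheses of Theorem \ref{general}, and (c$'$). We also need a comparison principle that tolerates one exceptional point.

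\begin{lemma}\label{comparison}
Let $H$ be continuous and nondecreasing in $s$, and let $o\in\bar\Omega$. Let $u,v\in C^2(\Omega\setminus\{o\})\cap C^0(\bar\Omega\setminus\{o\})$ be bounded and satisfy {\rm(\ref{eq})} in $\Omega\setminus\{o\}$. If $u\le v+c$ on $\Gamma\setminus\{o\}$ for a constant $c\ge0$, then $u\le v+c$ in $\Omega\setminus\{o\}$.
\end{lemma}

\begin{proof}
Let $\xi=(u-v-c-\varepsilon)_+$ with $\varepsilon>0$. Let $0\le\zeta_r\le1$ be a smooth function that vanishes on $B_r(o)$, equals $1$ outside $B_{2r}(o)$, and has $|\nabla\zeta_r|\le2/r$. Then $\zeta_r\xi$ has compact support in $\Omega\setminus\{o\}$, and $\Mc[u]\ge\Mc[v]$ where $\xi>0$. Integration by parts gives
\[
\int_{\{\xi>0\}}\zeta_r\la X_u-X_v,Du-Dv\ra\,\dd\mu\le2\sup\xi\int|\nabla\zeta_r|\,\dd\mu=O(r^{n-1}).
\]
The map $p\mapsto p/\sqrt{f+|p|^2}$ is strictly monotone. Letting $r\to0$, we obtain $\nabla\xi=0$ almost everywhere. Since $\Omega\setminus\{o\}$ is connected and $\xi$ vanishes near $\Gamma\setminus\{o\}$, we have $\xi=0$. Now let $\varepsilon\to0$.
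\end{proof}

\section{Height estimates}

In this section we bound solutions by means of the flux condition, and then relate that condition to the Ricci curvature. The Sobolev--Poincar\'e inequality on a slightly larger domain gives
\begin{equation}\label{sobolev}
\|\xi\|_{L^{n/(n-1)}(\mu)}\le C\int|\nabla\xi|\,\dd\mu,\qquad \mu(E)^{(n-1)/n}\le C\Per(E)
\end{equation}
for Lipschitz functions $\xi$ vanishing outside $\Omega$ and for sets $E\subset\Omega$.

\subsection{The flux condition}

\begin{lemma}\label{uniform}
For $g\in L^\infty(\Omega)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\int_Eg\,\dd\mu<\Per(E)$ for all $E\subset\Omega$ of positive measure and finite perimeter.
\item[(ii)] There is $\lambda\in[0,1)$ such that $\int g\xi\,\dd\mu\le\lambda\int|\nabla\xi|\,\dd\mu$ for all Lipschitz $\xi\ge0$ with compact support in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
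Assume (i), and suppose that $\int_{E_j}g\,\dd\mu/\Per(E_j)\to1$ for some sets $E_j$. Then $\Per(E_j)\le C\mu(E_j)$ for large $j$. Thus the perimeters are bounded and, by (\ref{sobolev}), the volumes stay away from zero. A subsequence converges in $L^1$ to a set $E\subset\Omega$ of positive measure, and lower semicontinuity gives $\Per(E)\le\int_Eg\,\dd\mu$, contrary to (i). Hence $\int_Eg\,\dd\mu\le\lambda\Per(E)$ for a fixed $\lambda\in[0,1)$, and (ii) follows from the coarea formula.

Assume (ii). If $E\Subset\Omega$, smooth approximation of its characteristic function gives $\int_Eg\,\dd\mu\le\lambda\Per(E)$. For general $E$, apply this to the images of $E$ under the flow of a smooth vector field pointing inward along $\Gamma$, and let the time tend to zero. Since $\Per(E)>0$ by (\ref{sobolev}), we obtain (i).
\end{proof}

For $\tau\in[0,1]$, let $\Mc_\tau$ be the operator $\Mc$ with $\tau Z$ in place of $Z$. We consider the problems
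\begin{equation}\label{family}
\Mc_\tau[u]=\tau nH(x,u),\qquad u|_\Gamma=\tau\phi .
\end{equation}
Notice that $\mu$, $\Per$ and $\Hc$ do not depend on $Z$.

\begin{proposition}\label{height}
Let $H$ be as in Theorem \ref{general} and satisfy {\rm(c$'$)}. Then the solutions of {\rm(\ref{family})} are bounded independently of $\tau$.
\end{proposition}

\begin{proof}
Let $\lambda$ be given by Lemma \ref{uniform} for $g=-nH(\cdot,m)$. Take $k>\max\{m,\sup|\phi|\}$ and $\xi=(u-k)_+$. We have $\la X_u,\nabla u\ra\ge|\nabla u|-\sqrt f-2|Z|$, and therefore
\begin{align*}
\int|\nabla\xi|\,\dd\mu-C\mu(\{u>k\})&\le\int\la X_u,\nabla\xi\ra\,\dd\mu=-\tau n\int H(x,u)\,\xi\,\dd\mu\\
&\le\tau\int g\xi\,\dd\mu\le\lambda\int|\nabla\xi|\,\dd\mu .
\end{align*}
By (\ref{sobolev}) and H\"older's inequality, $V(k)=\int(u-k)_+\dd\mu$ satisfies
\[
V(k)\le C\mu(\{u>k\})^{1+1/n}=C(-V'(k))^{1+1/n}
\]
for almost every such $k$. So $V^{1/(n+1)}$ is bounded and decreases at a definite rate as long as it is positive. This bounds $u$ from above. The lower bound follows by symmetry.
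\end{proof}

\subsection{The role of the Ricci curvature}

The next argument is of Heintze--Karcher type \cite{HK}.

\begin{lemma}\label{ricci}
If $H\in C^0(\bar\Omega)$ satisfies {\rm(\ref{ray})}, then {\rm(\ref{serrin})} and {\rm(\ref{flux})} hold.
\end{lemma}

\begin{proof}
Condition (\ref{serrin}) is part of (\ref{ray}). Let $\gamma_y$ be the inward normal geodesic from $y\in\Gamma$, and let $c(y)$ be the last time at which it minimizes the distance to $\Gamma$. The map $(y,t)\mapsto\gamma_y(t)$, $0<t<c(y)$, parametrizes $\Omega$ up to a null set. In these coordinates $\dd\mu=J\,\dd t\,\dd y$, where $J'=-n\ell J$.

Fix $y$ and put $k=\Hc(y)\ge0$. By (\ref{riccati}) we have $(\ell-k)'\ge(\ell+k)(\ell-k)$, and $\ell(0)=k$. Hence $\ell\ge k$, so that $J(t)\le e^{-nk(t-r)}J(r)$ for $t\ge r$. Therefore
\[
\int_r^{c(y)}n|H|J\,\dd t\le\lambda J(r),\qquad\lambda:=1-\exp(-n\max d\,\max\Hc)<1 .
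\]
If $\xi$ is as in Lemma \ref{uniform}, then $\xi(\gamma_y(t))\le\int_0^t|\nabla\xi|(\gamma_y(r))\,\dd r$ for almost every $y$. Fubini's theorem yields $\int n|H|\xi\,\dd\mu\le\lambda\int|\nabla\xi|\,\dd\mu$, and Lemma \ref{uniform} gives (\ref{flux}).
\end{proof}

\begin{remark}\label{sharpricci}
Let $\Pp=\R\times\mathbb T^{n-1}$ and give $M$ the metric $\dd t^2+\cosh^2t\,(|\dd z|^2+\dd s^2)$, which has $\Ric_M\ge-n$. On $\Omega=\{|t|<R\}$ take $H=\Hc=\tanh R$. For $E=\Omega$, condition (\ref{flux}) reads $n\tanh R\int_0^R\cosh^nt\,\dd t<\cosh^nR$, that is,
\[
n\int_0^R(\tanh R-\tanh t)\cosh^nt\,\dd t<1 .
\]
As $R\to\infty$ the left side tends to $n\int_0^\infty e^{-t}\cosh^{n-1}t\,\dd t=\infty$, while $\Hc\to1$. By Theorem \ref{main}, the constant $n$ in (\ref{DHL}) or (\ref{ray}) cannot be replaced by a larger one.
\end{remark}

\section{Boundary gradient estimates}

In this section and the next, $\omega$ is an admissible modulus. By concavity $t\le\omega(t)/\omega(1)$ on $[0,1]$, so $\omega(t)+t$ is admissible too. We may therefore assume that $\omega(t)\ge t$.

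We describe an increasing function $\psi$ by $q=1/\psi'$, so that $\psi''=-q'/q^2$. The following lemma is the only place where (\ref{adm}) is used.

\begin{lemma}\label{profile}
Let $\kappa\in\{\frac12,1\}$, $\Lambda\ge1$, $T>0$, $q_*>0$ and $r\in(0,1)$. There are $\delta\in(0,r)$, $L>0$ and an increasing function $\psi\in C^0([0,\delta])\cap C^2((0,\delta])$ such that
\[
\psi(0)=0,\qquad\psi(\delta)\ge T,\qquad\psi(t)\le Lt^\kappa,
\]
and such that, on $(0,\delta]$,
\begin{equation}\label{prof}
0<q\le q_*,\qquad qq'\ge\Lambda(\omega+q),\qquad q'\ge\frac{q}{4t^{3/2-\kappa}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $G(t)=\int_0^t\omega\le t\omega(t)$. For $\varepsilon>0$ and $0<t\le1$ define
\[
g=\sqrt{\varepsilon t^{2-2\kappa}+G}+t,\qquad q=2\Lambda(1+\sqrt t)\,g,\qquad\psi(t)=\int_0^t\frac1q .
\]
We have $gg'\ge\omega/2+g$, and hence $qq'\ge2\Lambda^2\omega+2\Lambda q$. The factor $1+\sqrt t$ gives $q'/q\ge1/(4\sqrt t)$, which is the last inequality in (\ref{prof}) for $\kappa=1$. If $\kappa=1/2$, then $t(\varepsilon+\omega)\ge\varepsilon t+G$ gives $q'/q\ge g'/g\ge1/(2t)$. Also $q\ge\sqrt\varepsilon\,t^{1-\kappa}$, so that $\psi\le t^\kappa/(\kappa\sqrt\varepsilon)$.

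As $\varepsilon\downarrow0$, the function $q$ decreases to a function bounded by $8\Lambda\sqrt{t\omega(t)}$. Fix $\delta<r$ with $8\Lambda\sqrt{\delta\omega(\delta)}<q_*$. For small $\varepsilon$ we then have $q\le q(\delta)\le q_*$ on $(0,\delta]$. Moreover $\psi(\delta)\to\infty$ as $\varepsilon\to0$, by (\ref{adm}) and monotone convergence.
\end{proof}

\begin{lemma}\label{barrier}
Let $\phi\in C^2(\bar\Omega)$ satisfy $|\nabla\phi|,|\nabla^2\phi|\le K_1$. There are $q_0>0$ and $C_1\ge1$, depending on $K_1$, with the following property. If $0<d(x)\le\delta_0$, the function $\psi$ is $C^2$ near $d(x)$, and $0<q\le q_0$ there, then at $x$
\[
\pm\Mc[\phi\pm\psi(d)]=-n\Hc(y(x))-a\,qq'+e,
\]
where $C_1^{-1}\le a\le C_1$ and $|e|\le C_1(d+q)$.
\end{lemma}

\begin{proof}
For $v=\phi\pm\psi(d)$ we have $\pm Dv=q^{-1}\nabla d+b$ with $b$ bounded, so $qW=1+O(q)$. Let $b^\perp$ be the part of $b$ orthogonal to $\nabla d$. Since $\nabla^2d(\nabla d,\cdot)=0$,
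\[
\la A\nabla d,\nabla d\ra=\frac{f+|b^\perp|^2}{W^2},\qquad\tr(A\nabla^2d)=\Delta d-\frac{\nabla^2d(b,b)}{W^2}.
\]
Thus (\ref{short}) becomes
\[
\pm W\Mc[v]=-\frac{q'}{q^2}\,\frac{f+|b^\perp|^2}{W^2}+\frac1q\,\Delta_\varrho d+O(1).
\]
Divide by $W$, use (\ref{lapd}), and set $a=(f+|b^\perp|^2)/(qW)^3$.
\end{proof}

From now on, data $\phi\in C^{2,\alpha}(\Gamma)$ are extended to compactly supported $C^2$ functions on $\Pp$.

\begin{proposition}\label{boundary}
Let $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with $u|_\Gamma=\phi$, and suppose that $h=\Mc[u]/n$ satisfies
\begin{equation}\label{hbdry}
|h(x)|\le\Hc(y(x))+\omega(d(x))\qquad\text{if }d(x)\le\delta_0 .
\end{equation}
Then $|u-\phi|\le Ld$ on $\bar\Omega$, where $L$ depends on $\omega$ and on bounds for $\sup|u|$ and $|\phi|_{C^2}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{profile} with $\kappa=1$, $q_*=q_0$, $r=\delta_0$, $T>\sup|u|+\sup|\phi|$ and $\Lambda=C_1(C_1+n+1)$. Let $v=\phi+\psi(d)$. In the strip $0<d<\delta$, Lemma \ref{barrier} gives
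\[
\Mc[v]<-n\Hc(y(x))-n\omega(d)\le\Mc[u],
\]
so $u-v$ has no local maximum there. Since $u\le v$ where $d=0$ or $d=\delta$, we obtain $u-\phi\le\psi(d)\le Ld$ in the strip. Where $d\ge\delta$ we have $u-\phi\le T\le L\delta\le Ld$. The lower bound follows by symmetry.
\end{proof}

\section{Interior gradient estimates}

Throughout this section $u\in C^2(\Omega)$ is bounded, and its mean curvature $h=\Mc[u]/n$ satisfies $|h|\le h_0$ and
\begin{equation}\label{onesided}
h(x)-h(y)\ge-\omega(\dist(x,y))\qquad\text{whenever }u(x)>u(y).
\end{equation}
We study the maxima of
\[
\Theta(x,y)=u(x)-u(y)-\psi(\dist(x,y))-\chi(x),
\]
where $\psi,\chi\ge0$. The function $\chi$ serves to localize. It produces an error term that is singular on the diagonal, and the point of the next lemma is that this term carries the fourth power of $q$.

\begin{lemma}\label{twopoint}
Given $K_1$ and $h_0$, there are $q_0>0$ and $C_0\ge1$ with the following property. Suppose that $\Theta$ has a positive local maximum at $(x,y)\in\Omega\times\Omega$, with $t=\dist(x,y)\in(0,\delta_0)$. Suppose that $\chi$ is $C^2$ near $x$ with $|\nabla\chi|,|\nabla^2\chi|\le K_1$, and that $\psi$ is $C^2$ near $t$ with $0<q\le q_0$ and $q'\ge0$. Then, at $t$,
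\begin{equation}\label{key}
qq'\le C_0\Big(\omega(t)+q+\frac{q^4|\nabla\chi(x)|^2}{t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take a parallel orthonormal frame $e_1,\dots,e_n$ along the minimizing geodesic from $y$ to $x$, with $e_n$ its velocity. We use it to identify both tangent spaces with $\R^n$, and write $v=(v^\perp,v^n)\in\R^{n-1}\times\R$. Quantities at $y$ carry a tilde. The first derivatives of $\Theta$ vanish, so
\[
p:=Du(x)=\frac{e_n}q+\nabla\chi(x)+Z(x),\qquad\tilde p:=Du(y)=\frac{e_n}q+Z(y).
\]
Thus $p^\perp$ and $\tilde p^\perp$ are bounded, each of $qp^n$, $q\tilde p^n$, $qW$, $q\tilde W$ equals $1+O(q)$, and
\begin{equation}\label{close}
|p-\tilde p|+|W-\tilde W|\le C(|\nabla\chi(x)|+t).
\end{equation}
By (\ref{short}),
\[
q\tr(A\nabla^2u(x))=nh(x)-\la\nabla\log\varrho(x),e_n\ra+O(q),
\]
and likewise at $y$. The maximum is positive, so $u(x)>u(y)$, and (\ref{onesided}) gives
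\begin{equation}\label{lower}
q\big(\tr(A\nabla^2u(x))-\tr(\tilde A\nabla^2u(y))\big)\ge-n\omega(t)-C(t+q).
\end{equation}

We now bound the same quantity from above. For $|v|,|w|\le1$ let $l(\varepsilon)=\dist(\exp_x\varepsilon v,\exp_y\varepsilon w)$. Then $l'(0)=v^n-w^n$. The second variation formula and the index lemma, applied to the linear interpolation of $w^\perp$ and $v^\perp$, give $l''(0)\le|v^\perp-w^\perp|^2/t+Ct$. At the maximum we therefore have
\begin{equation}\label{second}
\begin{split}
\nabla^2u(x)(v,v)&-\nabla^2u(y)(w,w)\\
&\le-\frac{q'}{q^2}(v^n-w^n)^2+\frac1q\Big(\frac{|v^\perp-w^\perp|^2}t+Ct\Big)+K_1 .
\end{split}
\end{equation}

To choose $v$ and $w$ we factor $A$. Let $S$ be the positive square root of $I-p^\perp\otimes p^\perp/W^2$ on $\R^{n-1}$, and put
\[
v_i=\Big(Se_i,\,-\frac{p^n}{W^2}\la S^{-1}p^\perp,e_i\ra\Big)\quad(i<n),\qquad v_n=\sqrt{\frac f{f+(p^n)^2}}\;e_n .
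\]
Then $A=\sum_{i=1}^nv_i\otimes v_i$. This is immediate except for the $(n,n)$ entry. Since $S^2p^\perp=W^{-2}(f+(p^n)^2)\,p^\perp$, that entry of the sum is
\[
\frac{(p^n)^2|p^\perp|^2}{W^2(f+(p^n)^2)}+\frac f{f+(p^n)^2}=\frac{f+|p^\perp|^2}{W^2}=A_{nn}.
\]
In particular $|v_i|\le1$. Define $\tilde S$ and $\tilde v_i$ in the same way at $y$. By (\ref{close}), $|S^2-\tilde S^2|\le Cq^2(|\nabla\chi(x)|+t)$. If $q_0$ is small, both matrices are close to the identity, where the square root is Lipschitz. Hence
\[
\sum_{i<n}|v_i^\perp-\tilde v_i^\perp|^2=|S-\tilde S|^2\le Cq^4(|\nabla\chi(x)|^2+t^2).
\]

Apply (\ref{second}) to the pairs $(v_i,\tilde v_i)$, $i<n$, discarding the first term on the right. Apply it also to $(v_n,-\tilde v_n)$, for which $v^\perp=w^\perp=0$ and $(v^n-w^n)^2\ge cq^2$ with $c>0$. Adding and multiplying by $q$, we obtain
\[
q\big(\tr(A\nabla^2u(x))-\tr(\tilde A\nabla^2u(y))\big)\le-c\,qq'+C\Big(\frac{q^4|\nabla\chi(x)|^2}t+t+q\Big).
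\]
Together with (\ref{lower}) and $t\le\omega(t)$, this proves (\ref{key}).
\end{proof}

In the rest of the section, $\psi$ is given by Lemma \ref{profile} with $\Lambda=2C_0$, $q_*\le q_0$, $r\le\delta_0$ and $T>\osc u$. The first two terms on the right of (\ref{key}) then add up to at most $qq'/2$. By the last inequality in (\ref{prof}), any positive local maximum of $\Theta$ in $\Omega\times\Omega$ with $0<t<\delta$ satisfies
\begin{equation}\label{dagger}
t^{\kappa-1/2}\le8C_0\,q_*^2\,|\nabla\chi(x)|^2 .
\end{equation}

\begin{proposition}\label{global}
If $u$ also satisfies the hypotheses of Proposition \ref{boundary}, then $\sup_\Omega|\nabla u|$ is bounded in terms of $\omega$, $h_0$ and bounds for $\sup|u|$ and $|\phi|_{C^2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{boundary}, $|u(x)-u(y)|\le L_0\dist(x,y)$ whenever one of the two points lies on $\Gamma$. Take $\chi=0$, $\kappa=1$ and $q_*\le1/L_0$, so that $\psi(t)\ge L_0t$. Consider $\Theta$ on the compact set of pairs in $\bar\Omega\times\bar\Omega$ at distance $t\le\delta$. It is nonpositive if $t=0$, if $t=\delta$, or if one of the points lies on $\Gamma$. A positive maximum elsewhere is excluded by (\ref{dagger}). Hence $u(x)-u(y)\le L\dist(x,y)$ for all these pairs.
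\end{proof}

\begin{proposition}\label{local}
For $0<r<\delta_0$, the gradient of $u$ on $\{d>3r\}$ is bounded in terms of $r$, $\omega$, $h_0$ and a bound for $\osc u$.
\end{proposition}

\begin{proof}
For $x_0\in\Omega$ with $d(x_0)>2r$, let $\chi=Tr^{-2}\dist(\cdot,x_0)^2$ on $\bar B_r(x_0)$. Its first and second derivatives are bounded by some $K_1=K_1(T,r)$, and $|\nabla\chi|^2=4Tr^{-2}\chi$. Consider $\Theta$ on the compact set
\[
\{(x,y):x\in\bar B_r(x_0),\ \dist(x,y)\le\delta\}\subset\Omega\times\Omega .
\]
It is nonpositive if $t=0$, if $t=\delta$, or if $x\in\partial B_r(x_0)$. So any positive maximum satisfies (\ref{dagger}).

First take $\kappa=1/2$, and $q_*$ so small that $8C_0q_*^2K_1^2<1$. Then (\ref{dagger}) is impossible, so $\Theta\le0$. Evaluating at $x=x_0$, and recalling that $x_0$ was arbitrary, we get
\begin{equation}\label{holder}
u(x)-u(y)\le L_1\dist(x,y)^{1/2}\qquad\text{for }x,y\in\Omega,\ d(x)>2r .
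\end{equation}
Here the pairs at distance greater than $\delta$ are covered because $L_1\delta^{1/2}\ge\psi(\delta)\ge T$.

Next take $d(x_0)>3r$ and a new function $\psi$, with $\kappa=1$. At a positive maximum of $\Theta$ we have $\chi(x)<u(x)-u(y)\le L_1t^{1/2}$ by (\ref{holder}). Thus (\ref{dagger}) gives
\[
t^{1/2}\le32\,C_0\,Tr^{-2}L_1\,q_*^2\,t^{1/2},
\]
which is false if the new $q_*$ is small enough. Hence $\Theta\le0$ again. So $u(x_0)-u(y)\le L\dist(x_0,y)$ for $y$ near $x_0$, and $|\nabla u(x_0)|\le L$.
\end{proof}

\section{Proof of the theorems}

Theorem \ref{interior} is contained in Proposition \ref{local}. Theorem \ref{main} is a special case of Theorem \ref{general}, and Corollary \ref{cor} follows from it and Lemma \ref{ricci}. It remains to prove Theorems \ref{general} and \ref{sharp}.

Let $H$ be as in Theorem \ref{general}. Uniqueness follows from Lemma \ref{comparison}. Suppose that $|u|\le m_1$, and let $\omega$ be a common admissible modulus of the functions $H(\cdot,s)$, $|s|\le m_1$. By monotonicity, $h=\tau H(\cdot,u)$ satisfies (\ref{onesided}) for every $\tau\in[0,1]$. It also satisfies (\ref{hbdry}) if $|H|\le\Hc$ on $\Gamma\times\R$. In particular, Proposition \ref{local}, the interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and the Schauder estimates show that
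\begin{equation}\label{compact}
\text{uniformly bounded families of solutions are precompact in }C^2_{\rm loc}(\Omega).
\end{equation}

\subsection{Existence}

Assume (c$'$) and let $\phi\in C^{2,\alpha}(\Gamma)$. By Propositions \ref{height} and \ref{global}, the $C^{2,\alpha}(\bar\Omega)$ solutions of (\ref{family}) are bounded in $C^1(\bar\Omega)$ uniformly in $\tau$. By the estimate of Ladyzhenskaya and Ural'tseva \cite[Theorem 13.2]{GT}, they are uniformly bounded in $C^{1,\beta}(\bar\Omega)$ for some $\beta\in(0,\alpha]$.

Given $v\in C^{1,\beta}(\bar\Omega)$ and $\tau\in[0,1]$, compute $A$ and $W$ from $\nabla v+\tau Z$. Let $u=\mathcal T(v,\tau)\in C^{2,\beta}(\bar\Omega)$ solve the linear equation
\[
\tr(A\nabla^2u)+\tau\tr(A\nabla Z)+\Big(1+\frac f{W^2}\Big)\la\nabla\log\varrho,\nabla u+\tau Z\ra=\tau nWH(x,v)
\]
with $u|_\Gamma=\tau\phi$. By Schauder theory, $\mathcal T$ is continuous and compact as a map into $C^{1,\beta}(\bar\Omega)$, and $\mathcal T(\cdot,0)=0$. The fixed points of $\mathcal T(\cdot,\tau)$ lie in $C^{2,\alpha}(\bar\Omega)$ and solve (\ref{family}), by (\ref{expand}). The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a fixed point for $\tau=1$. This proves (a).

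To pass from (a) to (b), approximate continuous data uniformly by $C^{2,\alpha}$ data. The corresponding solutions converge uniformly on $\bar\Omega$ by Lemma \ref{comparison}, and the limit is a solution by (\ref{compact}).

\subsection{Necessity}

Assume (b), and suppose that the Serrin condition in (c$'$) fails. By symmetry we may assume that $H(y_0,s_0)>\Hc(y_0)$ for some $y_0\in\Gamma$ and $s_0\in\R$. We claim that there are $r,b>0$ such that every solution $u$ satisfies
\begin{equation}\label{obstruction}
u(y_0)\le k+b\sqrt r,\qquad k:=\max\Big\{s_0,\max_{\bar\Omega\cap\partial B_r(y_0)}u\Big\}.
\end{equation}
For $0<\varepsilon<r$, consider
\[
v=k+b\sqrt r-b\sqrt{d-\varepsilon}\quad\text{on}\quad U=\{x\in\Omega\cap\bar B_r(y_0):d(x)\ge\varepsilon\},
\]
and note that $v\ge k$. For $\psi(t)=b\sqrt{t-\varepsilon}$ we have $q\le2\sqrt r/b$ and $qq'=2/b^2$. By Lemma \ref{barrier} and continuity, we can fix $r$ small and $b$ large, independently of $u$ and $\varepsilon$, so that $\Mc[v]<nH(x,s_0)$ at the points of $U$ with $d>\varepsilon$.

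Suppose that $u-v$ has a positive maximum over $U$ at $x$. Then $x\notin\partial B_r(y_0)$ by the definition of $k$. Also $d(x)\neq\varepsilon$, since there the derivative of $u-v$ in the direction $\nabla d$ is $+\infty$. So $x$ is an interior point. As $u(x)>s_0$, we get $nH(x,s_0)\le\Mc[u]\le\Mc[v]$ at $x$, a contradiction. Thus $u\le k+b\sqrt r$ on $U$. Letting $\varepsilon\to0$ and using the continuity of $u$, we obtain (\ref{obstruction}).

Let $u_0$ be the solution with zero data, and fix $k_1>\max\{s_0,\sup u_0\}+b\sqrt r$. Let $u_j$, $j\ge1$, be the solution with data $k_1(1-j\dist(\cdot,y_0))_+$. By Lemma \ref{comparison}, $u_0\le u_{j+1}\le u_j$. The pointwise limit $u_\infty$ solves (\ref{eq}) in $\Omega$ by (\ref{compact}). Being squeezed between $u_0$ and each $u_j$, it is continuous and equal to zero at every point of $\Gamma\setminus\{y_0\}$. Lemma \ref{comparison} with $o=y_0$ gives $u_\infty=u_0$ away from $y_0$. By Dini's theorem, $u_j\to u_0$ uniformly on $\bar\Omega\cap\partial B_r(y_0)$. Since $u_j(y_0)=k_1$, this contradicts (\ref{obstruction}) for large $j$. Hence the Serrin condition holds.

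Proposition \ref{global} now applies to $u_0$, so $|X_{u_0}|\le\lambda$ in $\Omega$ for some $\lambda<1$. Let $m=\sup|u_0|$. For Lipschitz $\xi\ge0$ with compact support in $\Omega$,
\[
\mp n\int H(x,\pm m)\,\xi\,\dd\mu\le\mp\int\Mc[u_0]\,\xi\,\dd\mu=\pm\int\la X_{u_0},\nabla\xi\ra\,\dd\mu\le\lambda\int|\nabla\xi|\,\dd\mu .
\]
By Lemma \ref{uniform}, (c$'$) holds. This completes the proof of Theorem \ref{general}.\qed

\subsection{Sharpness of the modulus}

We prove Theorem \ref{sharp}. The modulus $\min\{\omega(t),t^\alpha\}$ is not admissible either, so we may assume that $\omega(t)\le t^\alpha$. Let $w$ be the function given by Lemma \ref{singular} in the Appendix.

(i) Take $\Omega=B_r(o)$, $H=\Mc[w]/n$ and $\phi=w|_\Gamma\in C^{2,\alpha}(\Gamma)$. As $r\to0$ we have $n\Hc=(n-1)/r+O(1)$, while $H$ and $\Ric_M$ remain bounded over $\bar\Omega$. So (\ref{DHL}) holds for small $r$. By Lemma \ref{comparison}, a solution with data $\phi$ would coincide with $w$, which is not differentiable at $o$.

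(ii) By Theorem \ref{main}, there is $u_0\in C^{2,\alpha}(\bar\Omega)$ with $\Mc[u_0]=0$ and data $\phi$. It is smooth in $\Omega$. Let $\zeta$ be a smooth function that equals $1$ near $o$ and has small support in $\Omega$, and set
\[
v=\zeta w+(1-\zeta)u_0,\qquad H=\Mc[v]/n .
\]
By Lemma \ref{singular}, $H$ has modulus a multiple of $\omega$. It vanishes outside the support of $\zeta$, so (\ref{serrin}) holds. The field $X_v$ is $C^1$ on $\bar\Omega\setminus\{o\}$, where $|X_v|<1$. Let $E\subset\Omega$ have positive measure and finite perimeter, with outer normal $\nu$. Apply the Gauss--Green formula to $\zeta_rX_v$, with $\zeta_r$ as in Lemma \ref{comparison}, and let $r\to0$. Since $n\ge2$, we get
\[
n\Big|\int_EH\,\dd\mu\Big|=\Big|\int_{\partial^*E}\la X_v,\nu\ra\varrho\,\dd\mathcal H^{n-1}\Big|<\Per(E).
\]
Thus (c) holds. As before, a solution with data $\phi$ would coincide with $v$, which is not differentiable at $o$.\qed

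\section{Appendix: a graph with one vertical point}

\begin{lemma}\label{singular}
Let $\omega$ be a modulus that is not admissible, and let $o\in\Pp$. There are a neighborhood $V$ of $o$ and a function $w\in C^0(V)\cap C^2(V\setminus\{o\})$, not differentiable at $o$, such that $\Mc[w]$ extends to $V$ with modulus a multiple of $\omega$. Locally in $V\setminus\{o\}$, the second derivatives of $w$ also have modulus a multiple of $\omega$.
\end{lemma}

\begin{proof}
By concavity, $\omega$ is subadditive, $\omega(Ct)\le C\omega(t)$ for $C\ge1$, and $t\le C\omega(t)$ on bounded intervals. Hence, on bounded sets, the functions with modulus a multiple of $\omega$ form a class $C^\omega$ that contains $\omega$ and is stable under composition with Lipschitz maps on either side.

The function $Q(t)=(2\int_0^t\omega)^{1/2}$ belongs to $C^\omega$ as well. Indeed, $Q^2\ge t\omega(t)$, so $Q'=\omega/Q\le\sqrt{\omega(t)/t}$. The last function is nonincreasing, and therefore
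\[
0\le Q(t+r)-Q(t)\le\int_0^r\sqrt{\omega(\tau)/\tau}\,\dd\tau\le2\sqrt{r\omega(r)}\le C\omega(r).
\]

Since $\omega$ is not admissible, $t\mapsto\int_0^t1/Q$ is finite. It is a homeomorphism of $[0,\infty)$, because $Q$ grows at most linearly. Let $\eta$ be its inverse, extended by zero to the negative axis. Then
\begin{equation}\label{eta}
\eta\in C^2(\R),\qquad\eta'=Q(\eta),\qquad\eta''=\omega(\eta).
\end{equation}
Choose coordinates $(z,t)\in\R^{n-1}\times\R$ centered at $o$, and let $V$ be a small coordinate ball. Consider the $C^2$ hypersurface $\Sigma\subset\R\times V$ given by
\[
t=F(z,s):=\eta(|z|^2+s)-\eta(|z|^2-s).
\]
The derivative $F_s=\eta'(|z|^2+s)+\eta'(|z|^2-s)$ is positive except at $(0,0)$, and $F\to\pm\infty$ as $s\to\pm\infty$. So $\Sigma$ is the Killing graph $s=w(z,t)$ of a continuous function that is $C^2$ away from $o$. For $t\ge0$ we have $w(0,t)=\int_0^t1/Q$, and so $w$ is not differentiable at $o$.

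Set $a_\pm=\eta(|z|^2\pm w)$ and $P_\pm=Q(a_\pm)\ge0$. Away from $o$, implicit differentiation gives
\[
\partial_tw=\frac1{P_++P_-},\qquad\partial_zw=-2z\,\frac{P_+-P_-}{P_++P_-},
\]
and consequently
\[
\partial_ta_\pm=\pm\frac{P_\pm}{P_++P_-},\qquad\partial_za_\pm=\frac{4zP_+P_-}{P_++P_-}.
\]
The last two expressions are bounded, so $a_+$ and $a_-$ are Lipschitz on $V$. By (\ref{eta}), the first and second derivatives of $F$ at $(z,w(z,t))$ are polynomials in $z$, $Q(a_\pm)$ and $\omega(a_\pm)$. As functions of $(z,t)$, they therefore belong to $C^\omega$ on $V$.

The ambient metric does not depend on $s$. Hence the mean curvature of $\Sigma$, for the normal in the direction of the gradient of $F-t$, is a smooth function of $(z,t)$ and of these derivatives. So it belongs to $C^\omega$ on $V$. Away from $o$ this normal is $N$, since $F_s>0$, and the mean curvature is $\Mc[w]/n$. Finally, where $F_s>0$, the second derivatives of $w$ are smooth functions of the same derivatives of $F$. This gives the last assertion.
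\end{proof}

\begin{remark}
Theorem \ref{interior} also fails for the multiples of any modulus that is not admissible. Replace $|z|^2$ by $|z|^2+\varepsilon$ in the definition of $F$, with $0<\varepsilon\le1$. The resulting functions $w_\varepsilon$ belong to $C^2(V)$ and satisfy $|w_\varepsilon|\le\int_0^{|t|}1/Q$. By the same computation, their mean curvatures are uniformly bounded and have modulus a fixed multiple of $\omega$. However, $\partial_tw_\varepsilon(o)=1/(2\eta'(\varepsilon))\to\infty$ as $\varepsilon\to0$.
\end{remark}

\end{document}
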